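\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\colim}{colim}

\title[The transfinite Mittag-Leffler condition]{The transfinite Mittag-Leffler condition without exact products}
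\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an inverse sequence $S$ in an arbitrary Grothendieck category we compute the graded pieces of a transfinite filtration of ${\lim}^1S$, and obtain a necessary and sufficient condition for ${\lim}^1S=0$. It extends the criterion of Carelli and Ivanov, which assumes exact products, and we determine the categories in which that criterion holds unchanged. We also show that under the axiom ${\rm AB4^*}$-$\nu$, $\nu\geq1$, an epimorphic sequence can have ${\lim}^{\nu+1}\neq0$, which settles a question left open by Zeng and Dai. For modules we find all possible sets of ordinals at which the transfinite Mittag-Leffler condition fails.
\end{abstract}

\maketitle

\section*{Introduction}

The standard way to prove that an inverse sequence $S_0\leftarrow S_1\leftarrow\cdots$ has ${\lim}^1S=0$ is to verify the Mittag-Leffler condition of Grothendieck \cite{EGA}. This condition is also necessary for sequences of countable abelian groups \cite{Gray}, but not in general. Its sufficiency depends on the ambient abelian category. Roos \cite{Roos} proved it for categories with a generator, small direct sums (${\rm AB3}$) and exact small products (${\rm AB4^*}$), and Neeman \cite{Neeman} showed that it can fail without a generator.

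Under the assumptions of Roos, Carelli and Ivanov found a condition that is both necessary and sufficient. Put $I(S)_n=\Img(S_{n+1}\to S_n)$ and iterate this operation, taking intersections at limit ordinals. This gives a decreasing filtration $I^\alpha(S)$ of $S$, whose stable value we denote by $I^\infty(S)$. For a limit ordinal $\lambda$ put
\[
\widehat S^\lambda=\lim_{\alpha<\lambda}S/I^\alpha(S),\qquad C^\lambda(S)=\Coker(S\to\widehat S^\lambda),
\]
and call $S$ \emph{$\lambda$-complete} if $C^\lambda(S)=0$. By \cite[Th.~3.1]{CI}, the following are equivalent:
\begin{enumerate}
\item[(L1)] ${\lim}^1S=0$;
\item[(L2)] $\lim C^\lambda(S)=0$ for all limit ordinals $\lambda$;
\item[(L3)] $C^\lambda(S)=0$ for all limit ordinals of countable cofinality, and $\lim C^\lambda(S)=0$ for all other limit ordinals.
\end{enumerate}
For multiplication by a prime on an abelian group, a criterion of this kind goes back to the work of Mines on cotorsion groups \cite{Mines}.

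Exactness of products fails in many categories of sheaves, comodules and torsion modules. The aim of this paper is to remove this assumption. We call an abelian category \emph{admissible} if it is well-powered, has small products, and either has enough injectives or has exact countable products. Every Grothendieck category is admissible, and so is every category considered in \cite{CI}. Our main result is the following (Th.~\ref{th:main}, Cor.~\ref{cor:main}).

\begin{theorem*}
Let $S$ be an inverse sequence in an admissible category. The objects $F^\alpha={\lim}^1I^\alpha(S)$ form a decreasing filtration of ${\lim}^1S$ with $F^{\alpha+1}=F^\alpha$, and for every limit ordinal $\lambda$ there is a natural exact sequence
\[
0\longrightarrow F^\lambda\longrightarrow\bigcap_{\alpha<\lambda}F^\alpha\longrightarrow\lim C^\lambda(S)\xrightarrow{\ d_\lambda\ }{\lim}^2I^\lambda(S).
\]
In particular, ${\lim}^1S=0$ if and only if ${\lim}^1I^\infty(S)=0$ and all $d_\lambda$ are monomorphisms.
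\end{theorem*}

If countable products are exact, then ${\lim}^2=0$, so the objects in (L2) are graded pieces of ${\lim}^1S$. For modules, the transfinite image filtration was used by Boardman \cite[\S3]{Boardman}, the step $\lambda=\omega$ of the theorem appears in \cite[\S5]{ZD2}, and a related filtration of ${\lim}^1$ in the countable case is studied in \cite{CL}.

Following the terminology of Bhatt and Scholze for topoi \cite[\S3.1]{BS}, we call $\cA$ \emph{replete} if $\lim E\to E_0$ is an epimorphism for every sequence $E$ of epimorphisms. The main theorem gives the exact range of the original criterion (Th.~\ref{th:replete}).

\begin{theorem*}
Let $\cA$ be an admissible category. The conditions {\rm (L1)}, {\rm (L2)} and {\rm (L3)} are equivalent for all inverse sequences in $\cA$ if and only if $\cA$ is replete.
\end{theorem*}

Thus the criterion holds for sheaves of modules on any replete topos. It also holds in every abelian category with a generator and exact small products, without ${\rm AB3}$ (Prop.~\ref{prop:roos}).

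One could hope to keep the criterion under a weaker exactness axiom. A first candidate is exactness of products of bounded size. A second is the axiom ${\rm AB4^*}$-$\nu$ of Roos, which says that the derived functors of all small products vanish in degrees above $\nu$. In the latter case the last possibly nonzero derived limit is ${\lim}^{\nu+1}$. A Mittag-Leffler criterion for this functor would require it to vanish on sequences of epimorphisms. Zeng and Dai \cite{ZD1,ZD2} proved this vanishing in several cases and left the general question open. We show that both candidates fail, and that neither correction term in the main theorem can be omitted (Th.~\ref{th:kappa}, Prop.~\ref{prop:d}, Th.~\ref{th:top}).

\begin{theorem*}
\leavevmode
\begin{enumerate}
\item For every infinite cardinal $\kappa$ there is a Grothendieck category in which products of at most $\kappa$ objects are exact, but {\rm (L3)} does not imply {\rm (L1)}.
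\item There is a Grothendieck category in which {\rm (L1)} does not imply {\rm (L2)}.
\item For every $\nu\geq1$ there is a Grothendieck category satisfying ${\rm AB4^*}$-$\nu$ that contains a sequence of epimorphisms $X$ with ${\lim}^{\nu+1}X\neq0$.
\end{enumerate}
\end{theorem*}

Finally, we determine which ordinals are needed. Carelli and Ivanov asked whether an $\omega$-complete sequence of abelian groups can have ${\lim}^1\neq0$. Zeng and Dai answered this by constructing, for each limit ordinal $\lambda$, a sequence with ${\lim}^1\neq0$ that is incomplete only at $\lambda+\omega$ \cite[Th.~B]{ZD1}. In the other direction, \cite[\S5]{CI} contains a sequence with ${\lim}^1=0$ that is incomplete only at $\omega_1$. The next theorem (Th.~\ref{th:spectrum}) covers all ordinals and all patterns, although, unlike \cite{ZD1}, it does not minimize cardinalities.

\begin{theorem*}
Let $R$ be a nonzero ring and let $\Lambda_0\subseteq\Lambda$ be sets of limit ordinals. An inverse sequence $S$ of $R$-modules such that
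\[
\Lambda=\{\lambda\mid C^\lambda(S)\neq0\},\qquad\Lambda_0=\{\lambda\mid\lim C^\lambda(S)\neq0\}
\]
exists if and only if all elements of $\Lambda\setminus\Lambda_0$ have uncountable cofinality.
\end{theorem*}

So no limit ordinal can be left out of (L2) or (L3). For example, completeness at all ordinals of countable cofinality does not imply ${\lim}^1S=0$.

\section{Transfinite image filtration}

\subsection{Inverse sequences}

In the first three sections $\cA$ is an admissible category. An inverse sequence $S$ consists of objects $S_n$ and morphisms $f_n:S_{n+1}\to S_n$, $n<\omega$. It is \emph{epimorphic} if all $f_n$ are epimorphisms, \emph{null} if all $f_n$ are zero, and \emph{local} if $\lim S={\lim}^1S=0$. Objects of $\cA$ are regarded as constant sequences. Limit ordinals are assumed to be nonzero.

If countable products are exact, we put
\[
{\lim}^1S=\Coker\Big(1-f:\prod\nolimits_nS_n\to\prod\nolimits_nS_n\Big)
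\]
and ${\lim}^q=0$ for $q\geq2$. Then ${\lim}^1$ is right exact. It vanishes when all $f_n$ are split epimorphisms, because a section of $1-f$ can be built recursively. If $\cA$ has enough injectives, ${\lim}^q$ denotes the right derived functor of $\lim$. In both cases a short exact sequence of inverse sequences gives a natural long exact sequence.

For a family of objects $X=(X_i)_{i<\omega}$ let $J(X)$ be the sequence $J(X)_n=\prod_{i\leq n}X_i$ with the projections. We have
\[
\Hom(S,J(X))\cong\prod\nolimits_i\Hom(S_i,X_i).
\]
So $J(X)$ is injective if all $X_i$ are, and monomorphisms $S_i\mono X_i$ give a monomorphism $S\mono J(X)$. Since $1-f$ is an epimorphism for $J(X)$, the two definitions of ${\lim}^q$ agree when both apply.

We call the sequences $J(X)$ \emph{standard}, requiring all $X_i$ to be injective if countable products are not exact. Every sequence embeds into a standard one, standard sequences have no higher derived limits, and a product of standard sequences is standard.

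\begin{lemma}\label{lem:null}
If $N$ is null, then ${\lim}^qN=0$ for all $q\geq0$.
\end{lemma}
\begin{proof}
If countable products are exact, this follows from $1-f=1$. Suppose that $\cA$ has enough injectives. If all $N_i$ are injective, then
\[
N\mono J(N_0,N_1,\dots)\epi J(0,N_0,N_1,\dots)
\]
is an injective resolution, and its second morphism induces an isomorphism on limits. This proves the lemma for such $N$. An arbitrary null sequence has a resolution by null sequences with injective terms.
\end{proof}

\subsection{Filtration and completion}

We write $I^\alpha=I^\alpha(S)$, $S^\alpha=S/I^\alpha$ and $C^\lambda=C^\lambda(S)$. The quotients $I^\alpha/I^{\alpha+1}$ are null. Since $\cA$ is well-powered, the filtration stabilizes, and its stable value $I^\infty$ is epimorphic. The kernel of $S\to\widehat S^\lambda$ is $I^\lambda$, so there is a short exact sequence
\begin{equation}\label{eq:C}
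S^\lambda\mono\widehat S^\lambda\epi C^\lambda .
\end{equation}
The following part of \cite[Prop.~1.1]{CI} needs no exactness assumption.

\begin{lemma}\label{lem:limzero}
We have $\lim S^\alpha=0$ for every ordinal $\alpha$, and $\lim\widehat S^\lambda=0$ for every limit ordinal $\lambda$.
\end{lemma}
\begin{proof}
We use induction, starting from $S^0=0$. The sequence $S^{\alpha+1}$ is an extension of $S^\alpha$ by a null sequence, which gives the successor step. For a limit ordinal, $\lim\widehat S^\lambda=\lim_{\alpha<\lambda}\lim S^\alpha=0$, and $S^\lambda$ embeds into $\widehat S^\lambda$.
\end{proof}

\section{A filtration of the derived limit}

The functor ${\lim}^1$ need not commute with products, but the following injectivity property is enough for our purposes.

\begin{lemma}\label{lem:key}
Let $(T^a)$ be a small diagram of inverse sequences with $\lim T^a=0$ for all $a$, and let $T=\lim_aT^a$. Then the canonical morphism ${\lim}^1T\to\prod_a{\lim}^1T^a$ is a monomorphism.
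\end{lemma}
\begin{proof}
First let $T=\prod_aT^a$. Choose short exact sequences $T^a\mono J^a\epi Q^a$ with $J^a$ standard, and put $J=\prod_aJ^a$. Since $\lim T^a=0$, the sequences
\[
0\to\lim J^a\to\lim Q^a\to{\lim}^1T^a
\]
are exact. Products are left exact and commute with $\lim$. Hence
\[
0\to\lim J\to\lim\prod\nolimits_aQ^a\to\prod\nolimits_a{\lim}^1T^a
\]
is exact, and $J/T$ is a subobject of $\prod_aQ^a$. As $J$ is standard, we get monomorphisms
\[
{\lim}^1T\cong\frac{\lim(J/T)}{\lim J}\mono\frac{\lim\prod_aQ^a}{\lim J}\mono\prod\nolimits_a{\lim}^1T^a .
\]
Their composite is the canonical morphism, by naturality of the connecting morphisms.

In general, $T$ is the kernel of a morphism from $\prod_aT^a$ to another product of terms of the diagram. So $(\prod_aT^a)/T$ has zero limit. Therefore ${\lim}^1T\to{\lim}^1\prod_aT^a$ is a monomorphism, and the first case applies.
\end{proof}

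\begin{theorem}\label{th:main}
For an inverse sequence $S$ in $\cA$, the objects $F^\alpha={\lim}^1I^\alpha(S)$ form a decreasing family of subobjects of $F^0={\lim}^1S$, and $F^{\alpha+1}=F^\alpha$. For every limit ordinal $\lambda$ there is a natural exact sequence
\[
0\longrightarrow F^\lambda\longrightarrow\bigcap_{\alpha<\lambda}F^\alpha\longrightarrow\lim C^\lambda\xrightarrow{\ d_\lambda\ }{\lim}^2I^\lambda .
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lem:limzero}, for every $\alpha$ there is an exact sequence
\begin{equation}\label{eq:F}
0\longrightarrow F^\alpha\longrightarrow{\lim}^1S\xrightarrow{\ \pi_\alpha\ }{\lim}^1S^\alpha\xrightarrow{\ \partial_\alpha\ }{\lim}^2I^\alpha .
\end{equation}
So $F^\alpha=\Ker\pi_\alpha$, and these subobjects decrease. Lemma \ref{lem:null}, applied to $I^\alpha/I^{\alpha+1}$, gives $F^{\alpha+1}=F^\alpha$.

Let $\lambda$ be a limit ordinal. Since $\lim\widehat S^\lambda=0$, the sequence \eqref{eq:C} identifies $\lim C^\lambda$ with the kernel of ${\lim}^1S^\lambda\to{\lim}^1\widehat S^\lambda$. Lemma \ref{lem:key} applies to the diagram $(S^\alpha)_{\alpha<\lambda}$ and gives
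\[
\lim C^\lambda=\Ker\Big({\lim}^1S^\lambda\to\prod\nolimits_{\alpha<\lambda}{\lim}^1S^\alpha\Big).
\]
Hence the preimage of $\lim C^\lambda$ under $\pi_\lambda$ is $\bigcap_{\alpha<\lambda}F^\alpha$. Define $d_\lambda$ as the restriction of $\partial_\lambda$ to $\lim C^\lambda$. The required sequence is then the restriction of \eqref{eq:F} for $\alpha=\lambda$.
\end{proof}

\begin{corollary}\label{cor:main}
We have ${\lim}^1S=0$ if and only if ${\lim}^1I^\infty(S)=0$ and $d_\lambda$ is a monomorphism for every limit ordinal $\lambda$.
\end{corollary}
\begin{proof}
By induction, all $d_\lambda$ are monomorphisms if and only if $F^\alpha=F^0$ for all $\alpha$. For large $\alpha$ we have $F^\alpha={\lim}^1I^\infty(S)$.
\end{proof}

\section{Transfinite Mittag-Leffler condition}

\begin{lemma}\label{lem:countable}
If countable products in $\cA$ are exact and $\lambda$ is a limit ordinal of countable cofinality, then $C^\lambda$ is epimorphic.
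\end{lemma}
\begin{proof}
Choose $\alpha_0<\alpha_1<\cdots$ with supremum $\lambda$. The short exact sequences $I_n^{\alpha_k}\mono S_n\epi S_n^{\alpha_k}$ give isomorphisms $C_n^\lambda\cong{\lim}^1_k\,I_n^{\alpha_k}$. Under them, $C^\lambda_{n+1}\to C^\lambda_n$ is the composite
\[
{\lim}^1_k\,I_{n+1}^{\alpha_k}\longrightarrow{\lim}^1_k\,I_n^{\alpha_k+1}\longrightarrow{\lim}^1_k\,I_n^{\alpha_k}.
\]
The first arrow is an epimorphism because ${\lim}^1$ is right exact. The second is an isomorphism because the sequence $(I_n^{\alpha_k}/I_n^{\alpha_k+1})_k$ is null.
\end{proof}

\begin{theorem}\label{th:replete}
The following properties of an admissible category $\cA$ are equivalent:
\begin{enumerate}
\item $\cA$ is replete;
\item ${\lim}^1E=0$ for every epimorphic sequence $E$;
\item {\rm (L1)} and {\rm (L2)} are equivalent for every inverse sequence;
\item {\rm (L1)} and {\rm (L3)} are equivalent for every inverse sequence.
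\end{enumerate}
If they hold, then countable products are exact, the filtration $F^\alpha$ of any ${\lim}^1S$ ends at $0$, and $\big(\bigcap_{\alpha<\lambda}F^\alpha\big)/F^\lambda\cong\lim C^\lambda(S)$ for every limit ordinal $\lambda$.
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. Given epimorphisms $Y_i\epi X_i$, $i<\omega$, consider the epimorphic sequence with terms $\prod_{i<n}Y_i\times\prod_{i\geq n}X_i$. Its limit is $\prod_iY_i$ and its initial term is $\prod_iX_i$. Thus (1) implies that countable products are exact. If $E$ is epimorphic, then (1), applied to the shifts of $E$, shows that $E$ is a quotient of the constant sequence $\lim E$. Right exactness gives ${\lim}^1E=0$.

$(2)\Rightarrow(1)$. If $E$ is epimorphic, then so is $K=\Ker(E\epi E_0)$. The sequence $\lim E\to E_0\to{\lim}^1K=0$ is exact.

$(1)\&(2)\Rightarrow(3)\&(4)$. We have seen that countable products are exact, so ${\lim}^2=0$. Also ${\lim}^1I^\infty(S)=0$ by (2). Now Theorem \ref{th:main} gives the last assertion, and Corollary \ref{cor:main} gives (3). By (1), an epimorphic sequence with zero limit is zero. So Lemma \ref{lem:countable} shows that (L2) and (L3) are equivalent.

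$(3)\Rightarrow(2)$ and $(4)\Rightarrow(2)$. An epimorphic sequence $E$ has $E^\alpha=0$ for all $\alpha$. Hence it satisfies (L2) and (L3).
\end{proof}

The next proposition shows that Theorem \ref{th:replete} contains \cite[Th.~3.1]{CI}. It is the theorem of Roos \cite[Th.~3.1]{Roos} without ${\rm AB3}$. The proof is a variant of the classical method of projective effacements.

\begin{proposition}\label{prop:roos}
An abelian category with a generator $G$ and exact small products is admissible and replete.
\end{proposition}
\begin{proof}
The category is well-powered by \cite[Prop.~3.35]{Freyd}, hence admissible. For an object $X$ let $L(X)$ be the set of morphisms $G\to X$ that factor through every epimorphism onto $X$. For each morphism $G\to X$ outside $L(X)$ choose an epimorphism through which it does not factor. Let $P_X\to X$ be the fibre product of the chosen epimorphisms. It is an epimorphism because products are exact, and every composite $G\to P_X\to X$ belongs to $L(X)$. In particular, the family $L(X)$ is jointly epimorphic.

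Given $Y\epi X$, an element of $L(X)$ factors through the composite $P_Y\epi Y\epi X$, so it lifts to an element of $L(Y)$. Therefore, for an epimorphic sequence $E$, every element of $L(E_0)$ lifts step by step to a morphism $G\to\lim E$. Hence $\lim E\to E_0$ is an epimorphism.
\end{proof}

\begin{remark}
A replete Grothendieck category need not satisfy ${\rm AB4^*}$. Consider the functors $\omega_1\to{\rm Ab}$ with zero colimit. Countable limits of such functors are computed termwise, so this category is replete. Let $Z_\alpha$ be equal to $\ZZ$, with identity maps, up to $\alpha$ and to $0$ after $\alpha$. The product over $\alpha<\omega_1$ of the epimorphisms $Z_\alpha\epi Z_0$ is not an epimorphism: its image at $0$ consists of the countably supported elements of $\ZZ^{\omega_1}$.
\end{remark}

\section{Examples of inverse sequences of modules}

In this section $R$ is a nonzero ring. The category of $R$-modules is replete.

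\begin{theorem}\label{th:spectrum}
Let $\Lambda_0\subseteq\Lambda$ be sets of limit ordinals. There is a sequence $S$ of $R$-modules with $\Lambda=\{\lambda\mid C^\lambda(S)\neq0\}$ and $\Lambda_0=\{\lambda\mid\lim C^\lambda(S)\neq0\}$ if and only if all elements of $\Lambda\setminus\Lambda_0$ have uncountable cofinality.

In this case, let $(W_\lambda)_{\lambda\in\Lambda_0}$ be any family of nonzero quotients of pure-injective modules. Then $S$ can be chosen so that $\lim S=0$, $\lim C^\lambda(S)\cong W_\lambda$ for $\lambda\in\Lambda_0$, and ${\lim}^1S\cong\prod_\lambda W_\lambda$.
\end{theorem}

For $R=\ZZ$ the quotients of pure-injective modules are the cotorsion groups \cite[Ch.~9]{Fuchs}, and these are all the possible values of ${\lim}^1$ \cite{WH}. We prove the theorem by treating one ordinal at a time.

\subsection{A long sequence that is complete at all ordinals}

Fix a limit ordinal $\lambda$ and a nonzero pure-injective module $Y$. Put
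\[
X=Y^\lambda,\qquad P=X^\lambda,\qquad P_{\geq\alpha}=\{x\in P\mid x_\beta=0\text{ for all }\beta<\alpha\}.
\]
Then $X$ is pure-injective, and $X\cong P$ because $\lambda$ is infinite. A direct sum is pure in the corresponding product. So for every $\beta\leq\lambda$ the summation map $X^{(\beta)}\to X$ extends to a homomorphism $\sigma_\beta:X^\beta\to X$.

Given homomorphisms $\rho_\alpha:X\to P_{\geq\alpha+1}$ for $\alpha<\lambda$, define $f_\rho:P\to P$ by
\begin{equation}\label{eq:frho}
f_\rho(x)_\beta=\sigma_\beta\big((\rho_\alpha(x_\alpha)_\beta)_{\alpha<\beta}\big).
\end{equation}
It is immediate that
\begin{equation}\label{eq:props}
f_\rho(P_{\geq\alpha})\subseteq P_{\geq\alpha+1},\qquad
f_\rho(x)=\sum\nolimits_\alpha\rho_\alpha(x_\alpha)\quad\text{if $x$ has finite support.}
\end{equation}
Since $X\cong P$, we can choose all $\rho_\alpha$ surjective. Let $f$ be the resulting endomorphism of $P$, and let $B$ be the sequence $P\xleftarrow{f}P\xleftarrow{f}\cdots$.

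\begin{lemma}\label{lem:B}
We have $I^\alpha(B)_n=P_{\geq\alpha}$ for $\alpha\leq\lambda$. The sequence $B$ is local and $\mu$-complete for every limit ordinal $\mu$.
\end{lemma}
\begin{proof}
By \eqref{eq:props}, $f(P_{\geq\alpha})=P_{\geq\alpha+1}$ for $\alpha<\lambda$, and the first claim follows by induction. Thus $B^\alpha_n=X^\alpha$ for $\alpha\leq\lambda$, which gives completeness at all $\mu\leq\lambda$. Completeness at $\mu>\lambda$ follows from $I^\lambda(B)=0$. Finally, $B=B^\lambda$ is local by Lemma \ref{lem:limzero} and Theorem \ref{th:replete}.
\end{proof}

\subsection{Sequences that are incomplete at one ordinal}

\begin{lemma}\label{lem:W}
Let $W$ be a quotient of $Y$. There is a sequence $S$ such that $C^\lambda(S)$ is the constant sequence $W$, $C^\mu(S)=0$ for $\mu\neq\lambda$, $\lim S=0$ and ${\lim}^1S\cong W$.
\end{lemma}
\begin{proof}
Let $\varphi:P\to W$ be the composite of $\sigma_\lambda$ with an epimorphism $X\epi W$. Then $\varphi(P_{\geq\alpha})=W$ for all $\alpha<\lambda$. Since $f^n(P_{\geq\alpha})=P_{\geq\alpha+n}$, the same is true for $\varphi f^n$. Put $S_n=\Ker(\varphi f^n)$. We obtain a short exact sequence $S\mono B\epi W$, and
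\[
S_{n+1}=f^{-1}(S_n),\qquad S_n+P_{\geq\alpha}=P\quad(\alpha<\lambda).
\]
The first equality gives $I^\alpha(S)_n=S_n\cap P_{\geq\alpha}$ for $\alpha\leq\lambda$, by induction. The second then gives $S^\alpha\cong B^\alpha$ for $\alpha<\lambda$. Hence $S$ is complete at all $\mu<\lambda$, $\widehat S^\lambda=B$, and $C^\lambda(S)=W$. It is complete at $\mu>\lambda$ because $I^\lambda(S)=0$. The limits of $S$ are as stated because $B$ is local.
\end{proof}

\begin{lemma}\label{lem:club}
If $\lambda$ has uncountable cofinality, there is a local sequence $S$ such that $C^\lambda(S)$ is a nonzero null sequence and $C^\mu(S)=0$ for $\mu\neq\lambda$.
\end{lemma}
\begin{proof}
There is a prime field $\Bbbk$ with $R\otimes\Bbbk\neq0$. The functor $\Hom_\Bbbk(R\otimes\Bbbk,-)$ from vector spaces to $R$-modules is exact, faithful and preserves limits. It therefore commutes with all our constructions, and we may assume that $R$ is a field.

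A \emph{club} is a closed unbounded subset. Let $D\subseteq P$ consist of the elements that vanish on some club in $\lambda$. It is a proper subspace, and it contains all elements of bounded support. We construct $g:P\to D$ with
\begin{equation}\label{eq:g}
g(P_{\geq\alpha})=D\cap P_{\geq\alpha+1}\qquad(\alpha<\lambda).
\end{equation}

Let $\kappa$ be the cofinality of $\lambda$, and let $c=\{c_\xi\mid\xi<\kappa\}$ be a club in $\lambda$, enumerated increasingly. For $\alpha\notin c$ let $\alpha^*$ be the first element of $c$ above $\alpha$. Every subspace of $P$ is a quotient of $X$. So we can choose $\rho_\alpha$ whose image is $D\cap P_{\geq\alpha+1}$ if $\alpha\in c$, and is the space of elements supported in $(\alpha,\alpha^*]$ if $\alpha\notin c$. Put $g=f_\rho$.

An element of $D\cap P_{\geq\alpha+1}$ lies in $\Img\rho_\alpha$ if $\alpha\in c$, and in $\Img\rho_\alpha+\Img\rho_{\alpha^*}$ otherwise. By \eqref{eq:props}, to prove \eqref{eq:g} it remains to check that $g(x)\in D$ for every $x\in P$. For $\xi<\kappa$ choose a club $Z_\xi\subseteq\kappa$ such that $\rho_{c_\xi}(x_{c_\xi})$ vanishes at $c_\eta$ for all $\eta\in Z_\xi$. Clubs in a regular uncountable cardinal are closed under diagonal intersections. Hence the limit ordinals $\eta<\kappa$ with $\eta\in\bigcap_{\xi<\eta}Z_\xi$ form a club. Take such an $\eta$ and put $\beta=c_\eta$. Then $\rho_\alpha(x_\alpha)_\beta=0$ for all $\alpha<\beta$: for $\alpha\in c$ this is the choice of $\eta$, and for $\alpha\notin c$ it follows from $\alpha^*<\beta$. By \eqref{eq:frho}, $g(x)_\beta=0$. Thus $g(x)$ vanishes on a club.

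Now let $S$ be the sequence $D\xleftarrow{g}P\xleftarrow{f}P\xleftarrow{f}\cdots$. It is local because its shift is $B$. By \eqref{eq:g}, $I^\alpha(S)_0=D\cap P_{\geq\alpha}$ for $\alpha\leq\lambda$. Since $D$ contains the elements of bounded support, $S_n^\alpha=X^\alpha$ for all $n$ and all $\alpha<\lambda$. So $C^\lambda(S)=(P/D,0,0,\dots)$, and $S$ is complete at all other limit ordinals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:spectrum}]
The condition on cofinalities is necessary by Lemma \ref{lem:countable}, since a nonzero epimorphic sequence of modules has nonzero limit. For the converse, use Lemma \ref{lem:W} for each $\lambda\in\Lambda_0$ and Lemma \ref{lem:club} for each $\lambda\in\Lambda\setminus\Lambda_0$, and take the product of the resulting sequences. Products of modules are exact, so they commute with $I^\alpha$, $C^\lambda$, $\lim$ and ${\lim}^1$.
\end{proof}

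\section{Examples of Grothendieck categories}

\subsection{Exact products of bounded size}

The first example is a linear version of Jensen's permutation model in which choice holds for families of bounded size but dependent choice fails \cite[Ch.~8]{Jech}. These choice axioms are studied for atomic topoi in \cite{Kihara}.

\begin{theorem}\label{th:kappa}
For every infinite cardinal $\kappa$ there is a Grothendieck category that is not replete and in which products of at most $\kappa$ objects are exact. In particular, it contains an epimorphic sequence with ${\lim}^1\neq0$.
\end{theorem}
\begin{proof}
Let $T$ be the tree of finite sequences in $\kappa^+$, and let $\Gamma$ be its automorphism group. A \emph{support} is a nonempty subset $U\subseteq T$ of cardinality at most $\kappa$ that is closed under initial segments and contains no infinite branch. The set of supports is $\Gamma$-invariant and closed under finite unions. Let $\Gamma_U$ be the pointwise stabilizer of $U$.

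Consider the $\ZZ[\Gamma]$-modules in which every element is fixed by some $\Gamma_U$. They are closed under submodules, quotients and direct sums, and form a Grothendieck category with generators $\ZZ[\Gamma/\Gamma_U]$. A limit in this category consists of those elements of the ordinary limit that are fixed by some $\Gamma_U$.

Let $Y_s\epi X_s$, $s<\kappa$, be epimorphisms, and let $x=(x_s)$ be fixed by $\Gamma_U$. Choose lifts $y_s\in Y_s$ and supports $U_s\supseteq U$ such that $\Gamma_{U_s}$ fixes $y_s$. For $u\in U$, partition the children of $u$ lying outside $U$ into sets $V_{u,s}$, $s<\kappa$, each of cardinality $\kappa^+$. By permuting these children, together with the subtrees above them, we find $g_s\in\Gamma_U$ that maps the children of $u$ in $U_s\setminus U$ into $V_{u,s}$ for every $u\in U$.

The set $U'=\bigcup_sg_sU_s$ is a support. Indeed, an infinite branch in $U'$ would have a first node outside $U$. This node would lie in a unique $V_{u,s}$, and then the whole branch would lie in $g_sU_s$, which is impossible. The family $(g_sy_s)$ is fixed by $\Gamma_{U'}$ and lifts $x$. Hence products of at most $\kappa$ objects are exact.

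Let $E_n$ be the free abelian group on the $n$-th level of $T$, and let $E_{n+1}\to E_n$ send each node to its parent. This sequence is epimorphic, and $E_0=\ZZ$. Suppose that a compatible family $(z_n)$ is fixed by $\Gamma_U$. Nodes outside $U$ have infinite $\Gamma_U$-orbits, so only nodes of $U$ occur in the $z_n$. Every node occurring in $z_n$ has a child occurring in $z_{n+1}$. As $U$ has no infinite branch, all $z_n$ are zero. Thus $\lim E=0$, and the category is not replete. The last assertion follows from Theorem \ref{th:replete}.
\end{proof}

\subsection{Direct sequences with zero colimit}

We will repeatedly use the following standard fact.
\begin{itemize}
\item[$(*)$] An exact functor between Grothendieck categories that has an exact left adjoint commutes with the derived limits of all small diagrams.
\end{itemize}
Indeed, such a functor preserves limits and injective resolutions of diagrams.

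Let $\cU$ be the category of direct sequences of abelian groups $M(0)\xrightarrow{u}M(1)\xrightarrow{u}\cdots$ with $\colim M=0$. It is a Grothendieck category in which kernels and colimits are computed termwise. For a family of abelian groups $H=(H_l)_{l<\omega}$ define $\mathsf E(H)\in\cU$ by $\mathsf E(H)(k)=\bigoplus_{l\geq k}H_l$, with the projections. Then
\[
\Hom_{\cU}(M,\mathsf E(H))\cong\prod\nolimits_l\Hom(M(l),H_l),
\]
so $(*)$ applies to $\mathsf E$. The next lemma uses a graded form of the cofree coresolution of \cite[\S3]{ZD1}.

\begin{lemma}\label{lem:U}
Let $N$ be a small diagram in $\cU$ such that each diagram of abelian groups $N(k)$ has no higher derived limits. Put $Q(k)=\lim N(k)$. Then the derived limits of $N$ in $\cU$ vanish in degrees $\geq2$, and
\[
({\lim}^1N)(k)\cong\Coker\big(Q(k)\to\colim_lQ(l)\big).
\]
In particular, $\cU$ satisfies ${\rm AB4^*}$-$1$.
\end{lemma}
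\begin{proof}
For any direct sequence $M$ of abelian groups consider the natural morphism
\[
\delta_M:\mathsf E\big((M(l))_l\big)\to\mathsf E\big((M(l+1))_l\big),\qquad(x_l)_{l\geq k}\mapsto(x_{l+1}-ux_l)_{l\geq k}.
\]
Its kernel and cokernel at $k$ are the kernel and cokernel of $M(k)\to\colim M$. So for $M\in\cU$ it is an epimorphism with kernel $M$. By $(*)$, $\delta_N$ is a two-term acyclic resolution of $N$, and its limit in $\cU$ is $\delta_Q$.
\end{proof}

The morphisms $d_\lambda$ of Theorem \ref{th:main} can be nonzero in $\cU$.

\begin{proposition}\label{prop:d}
There is a local sequence $S$ in $\cU$ with $\lim C^\omega(S)\neq0$.
\end{proposition}
\begin{proof}
Let $B$ be the sequence of Lemma \ref{lem:B} for $R=Y=\QQ$ and $\lambda=\omega+\omega$. For $m<\omega$ choose an element of $I^\omega(B)_m$ with nonzero image in $B_0$. It spans a subsequence $L_m\subseteq I^\omega(B)$ equal to $\QQ$ in degrees $\leq m$ and to $0$ in higher degrees. Put $L=\bigoplus_mL_m$.

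By $(*)$, the sequence $S'=\mathsf E(B,B,\dots)$ is local in $\cU$. Define $S\subseteq S'$ by $S(0)=L$ and $S(k)=S'(k)$ for $k\geq1$. Then $S'/S=\mathsf E(\bigoplus_mB/L_m,0,0,\dots)$. Since $B$ and $L_m$ are local, $\lim B/L_m=0$. The direct sum embeds into the product, so $\lim(S'/S)=0$. Hence $S$ is local.

The map $S(0)\to S(1)$ lands in $I^r(S(1))$ for every finite $r$. So the quotients $S/I^r(S)$ have $\mathsf E(L/I^r(L),0,0,\dots)$ as direct summands, compatibly in $r$. It follows that $\mathsf E(C^\omega(L),0,0,\dots)$ is a direct summand of $C^\omega(S)$. Finally, $I^r(L)_n=\bigoplus_{m\geq n+r}\QQ$, so $C^\omega(L)$ is the nonzero constant sequence $\QQ^\omega/\QQ^{(\omega)}$.
\end{proof}

\subsection{An epimorphic sequence with nonzero top derived limit}

\begin{theorem}\label{th:top}
For every $\nu\geq1$ there is a Grothendieck category satisfying ${\rm AB4^*}$-$\nu$ and an epimorphic sequence $X$ in it with ${\lim}^{\nu+1}X\neq0$.
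\end{theorem}

Fix a prime $p$, and let $\cP$ be the category of abelian $p$-groups. Its objects have injective dimension at most one, so $\cP$ satisfies ${\rm AB4^*}$-$1$. The example for $\nu=1$ is obtained by gluing $\cP$ and $\cU$ along a suitable exact functor.

Define $p$-groups $0=A_0\subseteq A_1\subseteq\cdots$ as follows. The group $A_{k+1}$ is obtained from $A_k$ by adjoining generators $x_{a,r}$, for $a\in A_k$ and $r\geq1$, subject to the relations $p^rx_{a,r}=a$. Then
\begin{equation}\label{eq:A}
A_k\subseteq\bigcap\nolimits_rp^rA_{k+1},\qquad A_{k+1}/A_k\cong\bigoplus\nolimits_{a,r}\ZZ/p^r .
\end{equation}
In particular, $A_1=\bigoplus_{r\geq1}\langle e_r\rangle$ with $e_r$ of order $p^r$. The union $A=\bigcup_kA_k$ is divisible. Define
\[
\Phi:\cP\to\cU,\qquad\Phi(Y)(k)=\Tor(A/A_k,Y).
\]
The colimit over $k$ is indeed zero. The functor $\Phi$ is exact because $(A/A_k)\otimes Y=0$ for $Y\in\cP$. It preserves direct sums, and all $\Phi(Y)(k)$ are $p$-groups.

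\begin{lemma}\label{lem:prod}
For every small family $(Y_s)$ in $\cP$, the higher derived products of $(\Phi(Y_s))$ in $\cU$ vanish.
\end{lemma}
\begin{proof}
For $Y\in\cP$ there are exact sequences
\[
\Tor(A,Y)\to\Tor(A/A_l,Y)\to A_l\otimes Y,
\]
compatible in $l$. By \eqref{eq:A}, the map $A_l\otimes Y\to A_{l+1}\otimes Y$ is zero. Hence the image of $\Phi(Y)(l)$ in $\Phi(Y)(l+1)$ is contained in the image of $\Phi(Y)(0)$. The same is then true for $Q(l)=\prod_s\Phi(Y_s)(l)$. So every map $Q(k)\to\colim_lQ(l)$ is surjective, and Lemma \ref{lem:U} applies.
\end{proof}

\begin{lemma}\label{lem:tate}
Let $Z$ be the sequence $Z_n=\ZZ/p^n$ with the canonical projections. Then $({\lim}^1\Phi(Z))(0)$, computed in $\cU$, is not a $p$-group.
\end{lemma}
\begin{proof}
The group $\Phi(Z_n)(k)$ is the $p^n$-torsion of $A/A_k$, and the maps in $n$ are multiplication by $p$. These maps are surjective, so Lemma \ref{lem:U} applies with
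\[
Q(k)=\{(z_n)_{n\geq0}\mid z_n\in A/A_k,\ z_0=0,\ pz_{n+1}=z_n\}.
\]
Choose $a_n\in A$ with $a_0=0$ and $a_n-pa_{n+1}=e_{2n+1}$. Then $z=(a_n+A_1)_n$ lies in $Q(1)$. We claim that no power of $p$ kills the class of $z$ in $\Coker(Q(0)\to\colim_kQ(k))$.

Suppose that $p^m$ does. Then there are $k\geq1$ and $(y_n)\in Q(0)$ such that $b_n=p^ma_n-y_n$ lies in $A_k$ for all $n$. We have
\[
b_0=0,\qquad b_n-pb_{n+1}=p^me_{2n+1}.
\]
So the classes of the $b_n$ form an element of $\lim(A_k/A_1\xleftarrow{p}A_k/A_1\xleftarrow{p}\cdots)$. This limit is zero: by \eqref{eq:A}, $A_k/A_1$ has a finite filtration whose quotients are direct sums of cyclic $p$-groups, and the corresponding limit vanishes for each of them. Hence all $b_n$ lie in $A_1$. Now
\[
0=b_0=\sum_{n\leq2m}p^{m+n}e_{2n+1}+p^{2m+1}b_{2m+1}.
\]
The component of the right-hand side in $\langle e_{2m+1}\rangle$ is $p^{2m}e_{2m+1}\neq0$, a contradiction.
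\end{proof}

\begin{proof}[Proof of Theorem \ref{th:top}]
Let $\cA$ be the category of triples $(M,Y,\varphi)$, where $M\in\cU$, $Y\in\cP$ and $\varphi:M\to\Phi(Y)$. Since $\Phi$ is exact and preserves direct sums, kernels and colimits in $\cA$ are computed componentwise. Every triple is the union of its countable subtriples. Thus $\cA$ is a Grothendieck category.

The functors
\[
i:\cU\to\cA,\quad i(M)=(M,0,0),\qquad\quad j:\cP\to\cA,\quad j(Y)=(\Phi(Y),Y,1)
\]
are exact. Their left adjoints send $(M,Y,\varphi)$ to $M$ and to $Y$ respectively, and are also exact. So $(*)$ applies to $i$ and $j$. There is a natural short exact sequence
\begin{equation}\label{eq:glue}
(M,Y,\varphi)\mono i(M)\oplus j(Y)\epi i\Phi(Y),
\end{equation}
whose maps on the first components are $m\mapsto(m,\varphi(m))$ and $(m,z)\mapsto z-\varphi(m)$.

Apply \eqref{eq:glue} to a small family of triples. The derived products of the middle terms vanish in degrees $\geq2$, because $\cU$ and $\cP$ satisfy ${\rm AB4^*}$-$1$. Those of the right-hand terms vanish in degrees $\geq1$, by Lemma \ref{lem:prod}. Hence $\cA$ satisfies ${\rm AB4^*}$-$1$.

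The sequence $X_n=(0,\ZZ/p^n,0)$ is epimorphic. For it, \eqref{eq:glue} gives an exact sequence
\[
j({\lim}^1Z)\longrightarrow i({\lim}^1\Phi(Z))\longrightarrow{\lim}^2X .
\]
Evaluate the first components at $0$. The left-hand term becomes the $p$-group $\Phi({\lim}^1Z)(0)$. By Lemma \ref{lem:tate}, it cannot map onto the middle term. Therefore ${\lim}^2X\neq0$. This proves the case $\nu=1$, and shows that products in $\cA$ are not exact.

For $\nu>1$ we use \cite[Th.~3.2]{ZD1}. Let $\mathcal B$ be a nonzero Grothendieck category whose products have finite cohomological dimension $d$. Let $\mathcal N_r(\mathcal B)$ be the category of its objects equipped with $r\geq1$ commuting locally nilpotent endomorphisms. That theorem states that $\mathcal N_r(\mathcal B)$ is a Grothendieck category whose products have dimension $d+r$, and that ${\lim}^{d+r+1}$ vanishes on all its epimorphic sequences if and only if ${\lim}^{d+1}$ vanishes on all epimorphic sequences in $\mathcal B$. So $\mathcal N_{\nu-1}(\cA)$ is the required category.
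\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} B.~Bhatt and P.~Scholze, \emph{The pro-\'etale topology for schemes}, Ast\'erisque \textbf{369} (2015), 99--201.

\bibitem{Boardman} J.~M.~Boardman, \emph{Conditionally convergent spectral sequences}, Contemp. Math. \textbf{239} (1999), 49--84.

\bibitem{CI} M.~Carelli and S.~O.~Ivanov, \emph{Transfinite version of the Mittag-Leffler condition for the vanishing of the derived limit}, arXiv:2310.02716.

\bibitem{CL} M.~Casarosa and M.~Lupini, \emph{Projective length, phantom extensions, and the structure of flat modules}, arXiv:2506.17982.

\bibitem{Freyd} P.~Freyd, \emph{Abelian categories}, Harper \& Row, 1964.

\bibitem{Fuchs} L.~Fuchs, \emph{Abelian groups}, Springer, 2015.

\bibitem{Gray} B.~I.~Gray, \emph{Spaces of the same $n$-type, for all $n$}, Topology \textbf{5} (1966), 241--243.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

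\bibitem{Jech} T.~Jech, \emph{The axiom of choice}, North-Holland, 1973.

\bibitem{Kihara} T.~Kihara, \emph{Atomic toposes, choice spectra and model-theoretic stability}, arXiv:2609.21111.

\bibitem{Mines} R.~Mines, \emph{A family of functors defined on generalized primary groups}, Pacific J. Math. \textbf{26} (1968), 349--360.

\bibitem{Neeman} A.~Neeman, \emph{A counterexample to a 1961 ``theorem'' in homological algebra}, Invent. Math. \textbf{148} (2002), 397--420.

\bibitem{Roos} J.-E.~Roos, \emph{Derived functors of inverse limits revisited}, J. London Math. Soc. (2) \textbf{73} (2006), 65--83.

\bibitem{WH} R.~B.~Warfield, Jr. and M.~Huber, \emph{On the values of the functor ${\lim}^1$}, Arch. Math. \textbf{33} (1979), 430--436.

\bibitem{ZD1} R.~Zeng and G.~Dai, \emph{Derived products and completion defects of inverse limits}, arXiv:2610.34022.

\bibitem{ZD2} R.~Zeng and G.~Dai, \emph{Derived products and top-degree inverse limits}, arXiv:2610.41117.

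\end{thebibliography}

\end{document}
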